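\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Tropical Discs Counting on Elliptic K3 Surfaces with Arbitrary Singular Fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We determine the local open Gromov-Witten invariants of an elliptic K3 surface at the fibres of type $I_n^*$, $IV^*$, $III^*$ and $II^*$, which completes Kodaira's list. They are the coefficients of a scattering diagram with three lines. We prove that the associated BPS numbers are divisible by the multiplicity of the boundary class, and we give a necessary and sufficient numerical condition for them to be non-zero. The correspondence between holomorphic and tropical discs follows for every elliptic K3 surface.

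\section{Introduction}

In the Strominger-Yau-Zaslow picture, holomorphic discs with boundary on the fibres of a special Lagrangian fibration are governed by tropical discs in the base. For elliptic K3 surfaces with nodal fibres this was made precise by Lin \cite{L1}, who proved that the open Gromov-Witten invariants $\tilde\Omega(\gamma;u)$ are weighted counts of tropical discs. In \cite{L2} he extended the theorem to fibres of type $I_n$, $II$, $III$ and $IV$, and obtained a symmetry statement for $I_0^*$. The extension rests on the following question, posed there for all Kodaira types.

\begin{question}\label{q}
Along which directions can a tropical disc end on a given singular fibre, and with which weights?
\end{question}

We answer it for all the remaining fibres, which we call starred. Let $U$ be a small disc around the singular value, $X_U$ its preimage, $L_u$ a smooth fibre and $\Gamma=H_2(X_U,L_u)$. The kernel $R$ of $\partial:\Gamma\to H_1(L_u)$ is a root lattice, and we write $(\,,)$ for minus its intersection form. Let $M$ be the monodromy, $\langle\,,\rangle$ the pairing of boundary classes, and $D=2-\operatorname{tr}(M|H_1(L_u))$. Orientations are fixed in Sections \ref{s:aff} and \ref{s:poly}.
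\[
\begin{array}{c|cccc}
\text{type}& I_n^* & IV^* & III^* & II^*\\ \hline
R & D_{n+4} & E_6 & E_7 & E_8\\
D & 4&3&2&1\\
(s_1,s_2,s_3)&(2,2,n+2)&(2,3,3)&(2,3,4)&(2,3,5)
\end{array}
\]
A \emph{charge} is a class $\gamma\in\Gamma$ with $\partial\gamma\neq0$, together with a real argument of $\partial\gamma$. We order charges by their arguments; $M$ increases the argument by an amount in $(0,\pi]$. Let $\ell(\gamma)$ be the divisibility of $\partial\gamma$, and let $\lambda(\gamma)\in R\otimes\Q$ be the orthogonal projection of $\gamma$. For $\gamma\le\gamma'\le M\gamma$ put
\begin{equation}\label{dot}
\gamma\cdot\gamma'=\frac{\langle\gamma,\gamma'\rangle+\langle\gamma',M\gamma\rangle}{D}-\big(\lambda(\gamma),\lambda(\gamma')\big),
\end{equation}
and extend this by $M$-invariance in each variable. It is the intersection number of two discs of the same phase which end on different fibres. In particular $\gamma^2=q(\gamma)-|\lambda(\gamma)|^2$, where $q(\gamma)=\langle\gamma,M\gamma\rangle/D\geq0$. As in \cite{L2}, multiple covers are removed from the local invariants by
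\begin{equation}\label{bps}
(-1)^{\ell(\gamma)-1}\tilde\Omega^{loc}(\gamma)=\sum_{k|\gamma}k^{-2}\,\Omega^{loc}(\gamma/k).
\end{equation}
Call a charge $\epsilon$ \emph{rigid} if $\epsilon^2=-1$ and $\Omega^{loc}(\epsilon)\neq0$.

\begin{thm}\label{main}
The following hold at every starred fibre.
\begin{enumerate}
\item The invariants $\tilde\Omega^{loc}$ are the coefficients of the scattering diagram generated by $s_1,s_2,s_3$ nodes on three concurrent lines with directions $(1,0)$, $(0,1)$, $(-1,-1)$.
\item The number $(-1)^{\ell(\gamma)-1}\Omega^{loc}(\gamma)/\ell(\gamma)$ is a non-negative integer, invariant under the Weyl group of $R$.
\item $\Omega^{loc}(\gamma)\neq0$ if and only if $\gamma^2\geq\ell(\gamma)-2$ and $\gamma\cdot\epsilon\geq0$ for every rigid charge $\epsilon$ with $q(\epsilon)<q(\gamma)$.
\end{enumerate}
\end{thm}

Part 1 gives each invariant by the finite tropical formula of \cite{GPS}. Part 3 determines the support by recursion on $q$, and shows that every rational direction occurs.

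\begin{thm}\label{main2}
For every elliptic K3 surface, $\tilde\Omega(\gamma;u)=\tilde\Omega^{trop}(\gamma;u)$ for generic $u$. Here the leaves of a tropical disc are weighted by the local invariants of \cite{L2} and Theorem \ref{main}.
\end{thm}

For the last three types the local invariants are expected to be the BPS indices of the Minahan-Nemeschansky theories. The bound $\gamma^2\ge\ell-2$ and positivity of intersections were proposed as selection rules in \cite{DHIZ,MNS}. Distler, Martone and Neitzke \cite{DMN} conjectured that they suffice, with positivity tested against charges of parallel boundary. Tripathy and Zimet \cite{TZ} gave evidence against a conjecture of that paper. For our invariants the parallel test is not sufficient (Remark \ref{counter}), and part 3 is the corrected statement. The sign and divisibility in part 2 were observed in computations along a few directions \cite{HN,HHN}. Those computations also suggest that the quotients are the weight multiplicities of a representation. We do not prove this stronger assertion.

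Holomorphic discs on log Calabi-Yau surfaces were related to scattering diagrams in \cite{BCHL}. The log invariants corresponding to $I_0^*$ are computed in \cite{GHKS}, and positivity of scattering diagrams is due to \cite{GHKK,DM}. For non-vanishing of their coefficients see \cite{GL,MS}. Our criterion is modelled on the theorem of Dr\'ezet and Le Potier \cite{DLP}. The Floer theory we need is quoted from \cite{L1,L2} and is not reproved.

Section 2 recalls that theory. Section 3 proves the correspondence theorem and prepares the refined scattering diagrams. Section 4 computes the local models.

\section{Open Gromov-Witten Invariants on K3 Surfaces}

\subsection{Central Charges and Affine Structures}\label{s:aff}
Let $X\to B$ be an elliptic K3 surface with holomorphic $2$-form $\Omega_X$, and let $B_0$ be the set of regular values. For $\gamma\in H_2(X,L_u)$ put $Z_\gamma(u)=\int_\gamma\Omega_X$. Fix $\vartheta$ and write $e^{-i\vartheta}Z_\gamma=A_\gamma+if_\gamma$. The functions $f_\gamma$ define an integral affine structure on $B_0$. We identify $H_1(L_u)$ with the integral tangent vectors by $df_\gamma=\det(\partial\gamma,\cdot)$, using the complex orientation, and set $\langle\gamma,\gamma'\rangle=\det(\partial\gamma,\partial\gamma')$. We say that $\gamma$ has \emph{phase} $\vartheta$ at $u$ if $f_\gamma(u)=0<A_\gamma(u)$. The \emph{area} $A_\gamma$ increases in the direction $\partial\gamma$.

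Suppose that $f_\gamma$ depends only on $\partial\gamma$ for $\gamma\in H_2(X_U,L_u)$. Then $df_\gamma(\mathcal E)=f_\gamma$ defines the \emph{Euler field} $\mathcal E$, which is the position vector field in the coordinates $f_\gamma$. This applies near any singular fibre, since $\Omega_X$ vanishes on its components.

\begin{lem}\label{euler}
Near a fibre which is not of type $I_s$, the field $\mathcal E$ points outwards across all small circles $|u|=r$, for every $\vartheta$.
\end{lem}
\begin{proof}
Write $\mathcal E=\sigma u\partial_u$ with $\sigma$ complex, and note that $Z_\gamma\to0$ as $u\to0$. If the monodromy is finite, Kodaira's description of the periods gives $Z'_\gamma=u^{a-1}(c_\gamma+o(1))$, where $0<a<1$ and $c:H_1(L_u;\R)\to\mathbb C$ is an isomorphism. Hence $\sigma\to1/a$.

For $I_n^*$ with $n\ge1$ there is a basis with $Z_1'=u^{-1/2}g(u)$, $g(0)\ne0$, and $Z_2'=\tau Z_1'$, where $\tau-\frac{n}{2\pi i}\log u$ is holomorphic. Then $Z_1=2uZ_1'+O(|u|^{3/2})$ and $Z_2=2uZ_2'+O(|u|^{1/2})$. As $\operatorname{Im}\tau\to\infty$, we get $\sigma\to2$.
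\end{proof}

So near such a fibre the base is an affine cone, and a local class of phase $\vartheta$ has radial boundary.

\subsection{Properties of the Invariants}
We use the following results of \cite{L1} and \cite[Sections 2 and 4]{L2}.
\begin{enumerate}
\item[(P1)] The number $\tilde\Omega(\gamma;u)\in\Q$ is defined and locally constant away from the walls of marginal stability. These are the loci where $\gamma=\gamma_1+\gamma_2$, with $\langle\gamma_1,\gamma_2\rangle\neq0$ and both $\gamma_i$ represented by discs of the same phase. Over a compact subset of $B_0$, finitely many classes of bounded area contribute.
\item[(P2)] Attach the Hamiltonian $\tilde\Omega(\gamma;u)z^\gamma$ to the locus where $\gamma$ has phase $\vartheta$, with $\{z^a,z^b\}=\langle a,b\rangle z^{a+b}$. The ordered product of their flows along a contractible loop in $B_0$ is the identity.
\item[(P3)] Discs of small area lie in a neighbourhood $X_U$ of a singular fibre, and define the invariants $\tilde\Omega^{loc}$.
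\item[(P4)] Away from walls, $\tilde\Omega(\gamma;u)$ is unchanged by a small deformation of the elliptic K3 surface \cite[Theorem 4.3]{L2}.
\item[(P5)] At a fibre of type $I_s$ with thimbles $e_1,\dots,e_s$, the non-zero local invariants are $\tilde\Omega^{loc}(\pm ke_i)=(-1)^{k-1}/k^2$ \cite[Theorem 4.4]{L2}.
\end{enumerate}
Local classes of the same phase have parallel boundaries. They therefore produce no walls, and $\tilde\Omega^{loc}(\gamma)$ does not depend on $u$.

\section{Tropical Geometry of K3 Surfaces with Arbitrary Singular Fibres}

\subsection{The Correspondence Theorem}
Call $\vartheta$ generic if $f_\gamma(b)=0$ implies $Z_\gamma(b)=0$ at every singular value $b$. This excludes countably many phases. From each $b$ draw the affine rays of the local classes of phase $\vartheta$, with coefficients $\tilde\Omega^{loc}$. Wherever rays cross, add the unique outgoing rays which make the product around the crossing trivial. Let $\tilde\Omega^{trop}(\gamma;u)$ be the total coefficient of the rays of class $\gamma$ through $u$. Unwinding the recursion as in \cite{GPS,L1} expresses it as a weighted count of tropical discs.

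\begin{thm}\label{corr}
For generic $\vartheta$ the count $\tilde\Omega^{trop}$ is finite, and it equals $\tilde\Omega$ away from the crossings.
\end{thm}
\begin{proof}
Choose disjoint small discs $U_b$. Call an initial ray \emph{local} until it first leaves $U_b$. Local rays do not cross each other. Choose $c>0$ such that every non-local ray has area at least $c$, and every class of area less than $c$ with $\tilde\Omega\neq0$ is local.

Consider a path in $U_b$ which follows a ray and bends by adding classes of the local rays that it crosses. Near an $I_s$ fibre it crosses the invariant line at most once. Near any other fibre it bends away from the vertex of the cone. So if one of its segments lies on a line missing $b$, the path stays away from $b$, and it bends finitely often below any bound on the area. By genericity, a ray on a line through $b$ has area zero at $b$.

Suppose that finitely many non-local rays have area less than $kc$. If a ray of area less than $(k+1)c$ is born from at least two non-local rays, counted with multiplicity, then these have area less than $kc$. So there are finitely many such rays. All other rays of area less than $(k+1)c$ arise from these, or from initial rays, by bending as above. Finiteness follows by induction on $k$.

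Suppose that the two counts differ, and let $A\ge c$ be the infimum of the areas at which they do. Take a discrepancy of area less than $A+c$ and follow it backwards. At a crossing, both sets of outgoing coefficients are the same polynomials in the incoming ones, by (P2). So the discrepancy passes to an incoming ray. The other rays involved have total area less than $c$, and are local. The backward path therefore stays in a compact subset of $B_0$, and can be prolonged until its area is less than $A$. This is a contradiction.
\end{proof}

Theorem \ref{main2} is thus reduced to Theorem \ref{main}.

\subsection{Refined Scattering Diagrams}
Let $x^ax^b=y^{-\langle a,b\rangle}x^{a+b}$. A refined ray has a class $\delta$ and a \emph{weight} $a\in\Z$, and carries the factor
\[
\E(\delta,a)=\exp\sum_{k\geq1}\frac{(-1)^{(k-1)(a+1)}\,y^{ka}\,x^{k\delta}}{k(y^k-y^{-k})}.
\]
Multiplying logarithms by $y-y^{-1}$ and letting $y\to1$ recovers the Hamiltonians above. A \emph{node} with thimble $e$ emits the rays $\E(\pm e,0)$. By (P5), an $I_s$ fibre acts as $s$ nodes.

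A \emph{planar diagram} is generated by oriented lines in $\R^2$ with primitive directions $\partial e_i$ and factors $\E(e_i,0)$, where the $e_i$ are a basis. Write the product of its outgoing rays in each direction as $\prod\E(\gamma,a)^{c_{\gamma,a}}$, and put $P_\gamma(y)=\sum_ac_{\gamma,a}y^a$. This does not change when the lines are translated \cite{GPS,DM}.

Let $[w]=(y^w-y^{-w})/(y-y^{-1})$. Suppose that a ray of class $m$ with square-zero coefficient crosses $\E(\delta,a)$, and put $w=|\langle m,\delta\rangle|$. It continues with the classes $m+r\delta$, $r\ge 0$, multiplied by
\begin{equation}\label{bend}
y^{ra}\binom{w}{r}_y\quad(a\text{ even}),\qquad y^{ra}\binom{w+r-1}{r}_y\quad(a\text{ odd}).
\end{equation}
The next lemma is the standard sliding of singularities \cite{KS,GHK,GHKK}.

\begin{lem}\label{slide}
Moving a node along its invariant line does not change the other rays. If nodes are placed on the lines of a planar diagram, with disjoint backward half-lines as branch cuts, the resulting rays are those of the planar diagram together with the rays $-e_i$.
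\end{lem}
\begin{proof}
Split the other rays into square-zero factors and displace them generically, as in \cite[Section 1]{GPS}. A ray $m$ which crosses the line in front of the node produces $m+re$ with coefficient $\binom wr_y$. Behind the node the monodromy turns $m$ into $m+we$. The ray $-e$ then produces $m+we-(w-r)e$ with the equal coefficient $\binom w{w-r}_y$. So the recursions have the same steps.
\end{proof}

\begin{lem}\label{quiver}
Let rays $(\alpha_v,a_v)$ reach a point with directions in an open half-plane, numbered so that $\langle\alpha_v,\alpha_{v'}\rangle\le0$ for $v<v'$. Form the quiver with $|\langle\alpha_v,\alpha_{v'}\rangle|$ arrows $v'\to v$ and with $o_v\in\{0,1\}$ loops at $v$, where $o_v\equiv a_v \pmod 2$. Let $\chi$ be its Euler form. Call a representation of dimension $d$ stable if $\langle d,d'\rangle>0$ for the dimension $d'$ of every proper non-zero subrepresentation.
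\begin{enumerate}
\item The outgoing rays come from the $d$ which admit a stable representation. They have class $\sum d_v\alpha_v$, and their weights are the exponents, with multiplicity, of $y^{\sum d_v(a_v-o_v)}DT_d(y)$. Here $DT_d\in\Z_{\ge0}[y^{\pm1}]$ has leading term $y^{1-\chi(d,d)}$ and exponents of one parity. Moreover $\chi(d,d)\le1$, and $DT_d=1$ if $\chi(d,d)=1$.
\item If $d\neq d'$ both occur and $\langle d,d'\rangle\geq0$, then $\chi(d,d')\leq0$.
\end{enumerate}
\end{lem}
\begin{proof}
The product of the incoming factors is the motivic series of the quiver, and the outgoing product is its Harder-Narasimhan factorisation \cite{Re}. By \cite[Theorem 1.1]{MR}, $DT_d$ vanishes if there is no stable representation. Otherwise it is the normalised compactly supported intersection Poincar\'e polynomial of an irreducible moduli space of dimension $1-\chi(d,d)$. Its coefficients are non-negative \cite{FR}. Part 2 holds because there are no morphisms between the stable representations in question.
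\end{proof}

\subsection{Divisibility}
The order function in the next proof also appears in Zhao's work on sheaves on del Pezzo surfaces \cite[Lemma 2.5]{Zh}. We add a Frobenius congruence, which treats imprimitive classes.

\begin{prop}\label{div}
In any planar diagram $P_\gamma(y^{-1})=P_\gamma(y)$, and $P_\gamma$ vanishes at every root of $[\ell(\gamma)]$.
\end{prop}
\begin{proof}
Put $z=-y$ and $\omega_\gamma(z)=P_\gamma(-z)/(z^{-1}-z)$. The logarithms of the outgoing factors have coefficients $H_\gamma=\sum_{j|\gamma}\omega_{\gamma/j}(z^j)/j$. They are universal Lie series in the $\log\E(e_i,0)$, for the bracket
\[
[x^a,x^b]=\beta(\langle a,b\rangle,z)\,x^{a+b},\qquad\beta(m,z)=(-z)^{-m}-(-z)^m.
\]
The map $f(z)x^\gamma\mapsto-f(z^{-1})x^\gamma$ is a Lie automorphism which fixes the initial data. This gives the symmetry.

Let $\zeta^2$ have order $k\geq2$. Let $\mathfrak g$ consist of the series whose coefficient of $x^\gamma$ has order at $\zeta$ at least
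\[
-1\ \text{ if }k|\gamma,\qquad 1\ \text{ if }k|\partial\gamma\text{ and }k\nmid\gamma,\qquad 0\ \text{ otherwise}.
\]
Define $\mathfrak I$ in the same way, with $-1$ replaced by $1$. The factor $\beta(\langle a,b\rangle,z)$ vanishes at $\zeta$ if $k$ divides $\partial a$, $\partial b$ or $\partial(a+b)$. Hence $\mathfrak g$ is a Lie algebra and $\mathfrak I$ is an ideal.

Let $\eta=\zeta^k=\pm1$. On the Lie algebra of series with at most simple poles at $\eta$, define $\Psi(f(z)x^\gamma)=f(z^k)x^{k\gamma}/k$. Writing $z^k=\eta e^{\hbar}$, we have
\[
\frac{\beta(m,z^k)}{k}=-\frac2k(-\eta)^m\sinh m\hbar,\qquad
\frac{\beta(k^2m,z)}{k^2}=-\frac2{k^2}(-\eta)^{km}\sinh km\hbar.
\]
These agree modulo $\hbar^3$, because $\eta=-1$ when $k$ is even. So $\Psi$ is a Lie homomorphism to $\mathfrak g/\mathfrak I$. Each $\log\E(e_i,0)$ lies in $\mathfrak g$ and is congruent to its image under $\Psi$. The same therefore holds for the outgoing logarithms. For $k|\partial\gamma$ this says that
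\[
\sum_{j|\gamma,\ k\nmid j}\omega_{\gamma/j}(z^j)/j\quad\text{vanishes at }\zeta.
\]
In a term with $j>1$, the order of $\zeta^{2j}$ exceeds one and divides $\ell(\gamma)/j$. These terms vanish by induction on the degree of $\gamma$, and hence so does $\omega_\gamma$.
\end{proof}

\section{Local Models of the Starred Singular Fibres}

\subsection{Deformation to Three Singular Fibres}
Let $\mathfrak D$ be the diagram of Theorem \ref{main}(1), with the nodes on the backward half-lines. Denote its thimbles by $e_{j,i}$, $1\le i\le s_j$. Outside a compact set its base is an affine cone.

\begin{thm}\label{model}
The rays at infinity in this cone can be labelled by charges modulo $M$ in such a way that $\tilde\Omega^{loc}(\gamma)$ is the coefficient of $z^\gamma$ in $\mathfrak D$ at $y=1$.
\end{thm}
\begin{proof}
\emph{Step 1: the deformation.} Fix $\vartheta$. Choose $\mathsf m$ in the real span of the simple roots of the reducible fibres of $X$ as follows. It pairs to $1$ with the trivalent root of $R$, to $0$ with the other simple roots of $R$, and to $1$ with the simple roots of the other fibres. By the local Torelli theorem there are elliptic K3 surfaces $X_t$, for small $t>0$, with periods
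\[
[\Omega_X]+te^{i\vartheta}\mathsf m+ct^2[\bar\Omega_X],
\]
where $c$ makes the square zero. Modulo the fibre class, the roots supported in fibres of $X_t$ are those of $X$ orthogonal to $\mathsf m$. They form the system $A_{s_1-1}+A_{s_2-1}+A_{s_3-1}$. Since $X_U$ has Euler number $s_1+s_2+s_3$, the singular fibres of $X_t$ over $U$ are exactly $I_{s_1},I_{s_2},I_{s_3}$.

\emph{Step 2: the base is radial.} On $X_t$ the functions $f_\gamma$ vanish for $\gamma\in R$. So the Euler field is defined on $U$, and by Lemma \ref{euler} it points outwards along $\partial U$. Near a singular value it is the position field of a piecewise linear chart, so it generates a continuous flow with flow boxes. Its zeros are sources. There is no closed orbit, because the backward flow contracts affine area. By the Poincar\'e-Bendixson theorem every backward orbit tends to a zero. The basins of the zeros are open and $U$ is connected, so there is exactly one zero $o$.

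Thus $U$ is a union of affine rays from $o$, and all three invariant lines pass through $o$. By Lemma \ref{slide} we may assume that $o$ is not singular.

\emph{Step 3: the three directions.} Let $\bar v_1,\bar v_2,\bar v_3$ be the vanishing cycles, pointing towards $o$ and numbered counterclockwise. Put $d_j=\det(\bar v_{j+1},\bar v_{j+2})$ and $X_j=d_j\sqrt{s_{j+1}s_{j+2}}$, with indices modulo $3$. The trace of the monodromy gives
\[
X_1^2+X_2^2+X_3^2-X_1X_2X_3=D\leq4 .
\]
The $\bar v_j$ are primitive and generate $\Z^2$, since $H_1(X_U)=0$. So at least two $d_j$ are non-zero. At most one is negative, so the equation forces all to be positive. They are pairwise coprime, because $\sum d_j\bar v_j=0$.

Sliding the first fibre through $o$ replaces $X_1$ by $X_2X_3-X_1$, and similarly for the others. As in \cite{KN}, make $\sum d_j$ minimal. If $a\ge b\ge c\ge2$ are the $X_j$ in decreasing order, then $a\le bc/2$, and hence $b^2(c-2)\le c^2-D$.

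If $c=2$, then $D=4$ and $a=b$. So one $d_j$ is $1$, and the other two are equal and coprime. If $c>2$, then $D=4$ would give $c^2\le b^2\le c+2$, which is impossible. So $D\le3$, every $s_js_{j+1}$ is at least $6$, and $c<3$. Thus $c^2\in\{6,8\}$, and the inequalities give $a^2<24$. In all cases $d_1=d_2=d_3=1$. Sliding an $I_2$ fibre once more reverses the cyclic order if necessary. We have reached $\mathfrak D$.

The singular values and $o$ move continuously with $t$. The slides can be chosen continuously, so the resulting labelling of classes is independent of $t$.

\emph{Step 4: comparison.} Given a charge $\gamma$, choose $u$ close to $0$, at the corresponding argument, where $\gamma$ has phase $\vartheta$ on $X$. Choose $u_t\to u$ with the same property on $X_t$. All local classes of phase $\vartheta$ at $u_t$ have radial boundary, so $u_t$ is not on a wall. By (P1), (P4) and Theorem \ref{corr}, $\tilde\Omega^{loc}(\gamma)$ is a tropical count on $X_t$ for a nearby generic phase. The area is too small for a tropical disc to leave $U$. The change of phase translates the three invariant lines slightly. Lemma \ref{slide} now identifies the count with the coefficient in $\mathfrak D$.
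\end{proof}

From now on $P_\gamma$ denotes the refined coefficient of the charge $\gamma$ in $\mathfrak D$.

\begin{lem}\label{weyl}
$P_\gamma$ is invariant under the Weyl group.
\end{lem}
\begin{proof}
Exchanging two thimbles $e,e'$ with the same boundary is a symmetry of a planar diagram, and it acts on $\Gamma$ as the reflection in $e-e'$. This treats the simple roots $e_{j,i}-e_{j,i+1}$. The remaining one is $e_{1,1}+e_{2,1}+e_{3,1}$. Slide the nodes $e_{1,1}$ and $e_{2,1}$ through the origin. The new thimbles include $e_{3,1}+e_{1,1}$ and $-e_{2,1}$, which have the same boundary.
\end{proof}

\subsection{The Polygon Model}\label{s:poly}
Translate the three lines so that they run counterclockwise around a triangle with sides of lattice length one. Slide the nodes to the midpoints of the sides. Similar pictures are used in \cite{CPS,Bou}.

The universal cover of the exterior of the triangle develops onto the exterior of a locally convex polygon. Its sides are vectors $v_j$, $j\in\Z$. Side $j$ carries $s_j=s_{j+3}$ nodes, whose thimbles $\epsilon_{j,i}$ we transport outwards. Put $E_j=\sum_i\epsilon_{j,i}$. In the chart next to side $1$ we have $\epsilon_{1,i}=e_{1,i}$, $\epsilon_{2,i}=e_{2,i}$ and $\epsilon_{3,i}=e_{3,i}+E_2$. By cyclic symmetry,
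\begin{equation}\label{rec}
\begin{gathered}
\det(v_j,v_{j+1})=1,\qquad v_{j-1}+v_{j+1}=(s_j-1)v_j,\\
M\epsilon_{j,i}=\epsilon_{j+3,i}=\epsilon_{j,i}-E_{j+1}+E_{j+2}.
\end{gathered}
\end{equation}
Here $M$ is the deck transformation. We get
\begin{equation}\label{qv}
Dq(v_j)=\det(v_j,v_{j+3})=s_{j+1}s_{j+2}-s_{j+1}-s_{j+2}\geq0.
\end{equation}
Since $|\operatorname{tr}M|\le2$ and $M$ has no positive eigenvalue on $\R^2$, it follows that $q\ge0$. Also $M$ advances each direction $v$ by an angle in $(0,\pi]$, equal to $\pi$ exactly when $q(v)=0$.

Take the fixed point of the affine monodromy as the origin, and let side $j$ lie on the line $\det(\cdot,v_j)=h_j$. Then $h_{j-1}+h_{j+1}=(s_j-1)h_j+1$, so $h_j=s_1s_2s_3/(Ds_j)>0$. Hence the origin is on the inner side of every edge.

Let $S(a,b)$ be the intersection number of $a$ and $b$ when $b$ ends on a fibre slightly counterclockwise from that of $a$. A thimble has square $-1$. Distinct thimbles satisfy $S(\epsilon_{j,i},\epsilon_{k,l})=0$ for $j\le k\le j+2$. From the definition and (\ref{rec}),
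\begin{equation}\label{S}
S(a,b)=S(b,Ma),\qquad S(a,b)-S(b,a)=\langle a,b\rangle.
\end{equation}
As $M-1$ is invertible on $\R^2$, these identities determine $S$ on $R^\perp$. They show that $S$ is given by the right side of (\ref{dot}) for all $a,b$. Moreover
\begin{equation}\label{par}
\gamma^2\equiv\ell(\gamma)\pmod2,
\end{equation}
since both sides are quadratic refinements of $\langle\,,\rangle$ which equal $1$ on thimbles.

\subsection{Positivity of Intersections}
Choose a smooth, strictly convex, $M$-invariant curve $C$ which encloses the nodes but not the corners. For example, slightly dilate a curve tangent to the sides at their midpoints. The dilates $rC$, $r\ge1$, are the \emph{levels}. A \emph{window} is a half-open arc of a level from a point $p$ to $Mp$. We count rays modulo $M$.

The initial rays $\pm\epsilon_{j,i}$ cross all levels outwards. New directions are positive combinations of old ones, so all rays do, and Lemma \ref{quiver} applies at every vertex. A ray sweeps an angle less than $\pi$, so there are finitely many rays of each order in the initial rays. We may therefore argue by induction across the vertices, in order of level. All of this remains true if the individual nodes are displaced slightly.

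\begin{prop}\label{pos}
Every ray $(\delta,a)$ satisfies $\delta^2\geq-1$, $a\leq\delta^2+1$ and $a\equiv\delta^2+1\pmod2$. If two different rays cross a window in the order $\delta,\delta'$, then $S(\delta,\delta')\geq0$.
\end{prop}
\begin{proof}
The last assertion is independent of the window, by (\ref{S}). On $C$ everything holds: the only non-zero pairing of different initial rays is $S(-\epsilon,\epsilon)=1$.

At a vertex the outgoing classes are non-negative combinations of the incoming $\alpha_v$. So they pair non-negatively with rays elsewhere. On dimension vectors we have $S=-\chi+N$, where $N$ is the symmetric form with
\[
N_{vv'}=S(\alpha_v,\alpha_{v'})\ \ (v<v'),\qquad N_{vv}=\alpha_v^2+1-o_v .
\]
By induction all entries are non-negative, $N_{vv}$ is even, and $a_v-o_v\le N_{vv}$. A ray from $d$ thus has $\delta^2\ge-1$, the stated parity, and weight at most
\begin{equation}\label{wt}
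1-\chi(d,d)+\sum d_v(a_v-o_v)\ \leq\ 1-\chi(d,d)+N(d,d)=\delta^2+1.
\end{equation}
Different rays from $d$ and $d'$, in counterclockwise order, have $\chi(d,d')\leq0$. This is Lemma \ref{quiver}(2) if $d\ne d'$. If $d=d'$, it holds because $DT_d\ne1$.
\end{proof}

\begin{cor}\label{nec}
Parts 1 and 2 of Theorem \ref{main} hold, and the conditions in part 3 are necessary. Moreover $\Omega^{loc}(\gamma)=(-1)^{\ell(\gamma)-1}P_\gamma(1)$, and a rigid charge is carried by exactly one ray.
\end{cor}
\begin{proof}
The polynomial $P_\gamma$ has non-negative integer coefficients, and its exponents have the parity of $\ell(\gamma)+1$. Theorem \ref{model} and (\ref{bps}) give the formula. By Proposition \ref{div}, $P_\gamma$ is symmetric and divisible by $[\ell(\gamma)]$. With Lemma \ref{weyl} this proves part 2. If $P_\gamma\ne0$, then $\ell(\gamma)-1\le\deg P_\gamma\le\gamma^2+1$. Far away the rays are ordered by argument, so the remaining claims follow from Proposition \ref{pos}.
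\end{proof}

Call a ray \emph{rigid}, \emph{isotropic} or \emph{big} according as $\delta^2=-1$, $0$ or $>0$. By Corollary \ref{nec} and (\ref{par}), isotropic rays have $\ell=2$, and rigid and isotropic rays have primitive classes. Call a ray \emph{top} if $a=\delta^2+1$.

A \emph{configuration} is a sequence of different top rays $\delta_1,\dots,\delta_k$ crossing a window in this order, with multiplicities $r_i\ge1$, such that
\[
S(\delta_i,\delta_j)=0\ \text{ for }i<j,\qquad r_i=1\ \text{ if $\delta_i$ is big}.
\]
Its \emph{sum} is $\sum r_i\delta_i$. This imitates the canonical decomposition for quivers \cite{Kac,DW}. By (\ref{wt}), a ray is top exactly when it comes from the leading term of $DT_d$ and its inputs $(\alpha_v,d_v)$ form a configuration.

\subsection{Dividing a Top Ray}
In this subsection we displace the nodes so that the lines of the planar diagram are $\det(\cdot,\partial e_i)=\mathsf m_i$, with the $\mathsf m_i$ linearly independent over $\Q$. A ray of class $\gamma=\sum p_ie_i$ lies on $\det(\cdot,\partial\gamma)=\sum p_i\mathsf m_i$. So the classes of the rays through a point span a lattice on which $\partial$ is injective.

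On a level without vertices, add up the members of a configuration which pass through the same point, and call the result a \emph{cluster}. Different members of a cluster are proportional and orthogonal, hence isotropic. So a cluster is a multiple of a rigid or isotropic ray, or is a big ray.

\begin{lem}\label{uni}
Let $\xi_1,\dots,\xi_k$ be the clusters of a configuration. There are sublattices $\Lambda_i\ni\xi_i$ of $\Gamma$ on which $S$ is unimodular, with $S(\Lambda_i,\Lambda_j)=0$ for $i<j$. In particular $\bigoplus\Lambda_i$ is a direct summand of $\Gamma$.
\end{lem}
\begin{proof}
By (\ref{S}) the statement does not depend on the window. On $C$ take the lattices generated by the thimbles.

Consider a configuration just above a vertex, and replace its members at the vertex by their inputs. This gives a configuration just below. Indeed, the pairings of the inputs with rays elsewhere are non-negative and add up to zero. For different members, $0=-\chi(d,d')+N(d,d')$ forces $N(d,d')=0$. For a member which is not big, $N(d,d)=0$.

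By induction the clusters below are linearly independent, so at most two enter the vertex. If one enters, it is unchanged. Suppose that $\xi_1,\xi_2$ enter, and put $w=S(\xi_2,\xi_1)>0$. If one cluster leaves, give it the lattice $\Lambda=\Lambda_1\oplus\Lambda_2$.

Otherwise let $\eta=a\xi_1+b\xi_2$ and $\eta'=a'\xi_1+b'\xi_2$ be the first and last clusters to leave. The coefficients are non-negative and $a'b>ab'$. We have
\[
0=S(\eta,\eta')=\xi_1^2aa'+\xi_2^2bb'+wa'b,
\]
so $\xi_1^2<0$ or $\xi_2^2<0$. Also
\[
-b\,\eta'^2=\xi_1^2a'(ab'-a'b),\qquad -a'\eta^2=\xi_2^2b(ab'-a'b).
\]
Hence $\eta$ or $\eta'$ is a multiple of a rigid class $\epsilon\in\Lambda$. The other outgoing clusters lie in its one-sided orthogonal complement, so there is only one. Split $\Lambda$ into $\Z\epsilon$ and this complement.
\end{proof}

\begin{prop}\label{sat}
Let $\gamma\in\Gamma$ with $\gamma^2>0$. If $k\gamma$ is the class of a top ray, then so is $\gamma$, with the same initial point.
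\end{prop}
\begin{proof}
We use induction on the order of the ray. Its inputs form two clusters $\xi_1,\xi_2$. By Lemma \ref{uni} both are divisible by $k$. Thus $\xi_i/k=d_i\alpha_i$, where $\alpha_i$ is a top ray entering the same vertex, and $d_i=1$ if $\alpha_i$ is big. This is clear for rigid and isotropic clusters, and is the induction hypothesis for big ones. It remains to find a stable representation of dimension $(d_1,d_2)$ for the quiver with $w=|\langle\alpha_1,\alpha_2\rangle|$ arrows.

If both $\alpha_i$ are rigid, $(d_1,d_2)$ is a non-isotropic imaginary root of a Kronecker quiver, and a general representation is stable \cite{Kac,Sch}.

An isotropic vertex has a loop. Take it with distinct eigenvalues, so that the vertex behaves as $d_i$ vertices of dimension one. If neither $\alpha_i$ is rigid, a representation with all arrows between these non-zero is stable.

Suppose that only $\alpha_1$ is rigid; the other case is dual. If $\alpha_2$ is big, stability for the original ray gives $kd_1\le kw$. If $\alpha_2$ is isotropic, then $\gamma^2=d_1(wd_2-d_1)>0$. For general arrows, $j$ of the $d_2$ sources generate a subspace of dimension $\min(jw,d_1)$. This equals $d_1$ for $j=d_2$ and exceeds $jd_1/d_2$ for $0<j<d_2$. So the representation is stable.
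\end{proof}

\subsection{An Exchange Identity}
From now on configurations are taken at infinity, where the rays are radial and labelled by charges. For charges $a<b$ at an angle at most $\pi$, let $W(a,b)$ be the count of broken lines which come in along $a$ and leave along $b$. Explicitly, it is the sum over sequences of rays $\delta_i$ on the universal cover, in order and strictly between $a$ and $b$, with multiplicities $r_i$ such that $\sum r_i\delta_i=a+b$. Each contributes the product of the factors (\ref{bend}), with $w_i=g(\delta_i)$, where
\[
g(c)=\Big\langle a-\sum_{\delta_i<c}r_i\delta_i,\ c\Big\rangle=\Big\langle c,\ b-\sum_{\delta_i>c}r_i\delta_i\Big\rangle .
\]
The function $g$ is positive strictly between $a$ and $b$, and we extend it by zero. If the angle exceeds $\pi$, put $W(a,b)=0$.

Let $\mu_1<\mu_2<M\mu_1$ be charges. Add to the planar diagram a line of class $-\mu_1$ with square-zero coefficient. Its outgoing rays do not depend on its position. Move it far to either side and take the coefficient of $\mu_2$. By Lemma \ref{slide},
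\begin{equation}\label{ex}
\sum_{k\geq0}W(\mu_1,M^k\mu_2)=\sum_{k\geq1}W(\mu_2,M^k\mu_1).
\end{equation}

\begin{prop}\label{exch}
If $\mu_2+M\mu_1$ is the charge of a top ray, then $\mu_1+\mu_2$ is the sum of a configuration lying strictly between $\mu_1$ and $\mu_2$.
\end{prop}
\begin{proof}
Put $K=\mu_1^2+\mu_2^2+2\mu_1\cdot\mu_2$. The single bend at the given ray contributes a term of degree $K$ to the right side of (\ref{ex}). All coefficients are non-negative, so some broken line on the left has degree at least $K$. Write $a=\mu_1$ and $b=M^k\mu_2$ for its ends.

By Proposition \ref{pos}, the factor (\ref{bend}) has degree at most $r^2\delta^2+rw$. Equality requires $\delta$ to be top, and $r=1$ if $\delta$ is big. Summing over the bends and using (\ref{S}), the degree is at most
\begin{equation}\label{deg}
a^2+b^2+2S(a,b)-2\sum_{l<i}r_lr_iS(\delta_l,\delta_i).
\end{equation}
If $k=0$, the first three terms equal $K$, and the sum is non-negative. So the $\delta_i$ form a configuration.

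It remains to exclude $k\ge1$. Write $\langle c,c'\rangle_+$ for $\langle c,c'\rangle$ if $c<c'$, and for $0$ otherwise. By (\ref{S}), $S(c,c')=c\cdot c'-\sum_{j\geq1}\langle M^jc,c'\rangle_+$ for $c\le c'$. Thus (\ref{deg}) equals
\[
K-2\sum_{l<i}r_lr_i\,\delta_l\cdot\delta_i-2\sum_{j\geq1}I_j ,
\]
where, by the two formulas for $g$,
\[
I_j=\langle M^ja,b\rangle_+-\sum_{l,i}r_lr_i\langle M^j\delta_l,\delta_i\rangle_+=g(M^{-j}b)+\sum_lr_l\,g(M^j\delta_l).
\]
A product $\delta_l\cdot\delta_i$ is negative only if $\delta_i=M^j\delta_l$ is rigid, and then it equals $-1$. In that case $g(M^j\delta_l)=w_i\geq r_i$ by (\ref{bend}), so $I_j$ compensates for it. The degree is therefore at most $K-2g(M^{-1}b)$. This is less than $K$, because $M^{-1}b$ lies strictly between $a$ and $b$.
\end{proof}

\subsection{Existence of Rays}
We now allow real charges $\xi=(v,\lambda)$, and write $\xi\cdot\xi'=\phi(v,v')-(\lambda,\lambda')$. Call $\xi$ \emph{ample} if $\xi^2>0$ and $\xi\cdot\epsilon>0$ for all rigid $\epsilon$. An \emph{end} of a configuration is a member of minimal or maximal argument.

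\begin{lem}\label{hodge}
\begin{enumerate}
\item $\phi(v,v')\geq\sqrt{q(v)q(v')}$. If $\xi^2,\xi'^2\geq0$, then $\xi\cdot\xi'\geq0$, with equality only if both are isotropic and proportional modulo $M$.
\item Ampleness is an open condition.
\item Let $\xi$ be the sum of a configuration. A rigid end $\delta$ of multiplicity $r$ has $\delta\cdot\xi=-r$. If there is no rigid end, then $\xi$ is a big top ray or a multiple of an isotropic ray.
\end{enumerate}
\end{lem}
\begin{proof}
If $q(v)>0$ and $v'=sv+s'Mv$ with $s,s'\geq0$, then
\begin{equation}\label{qq}
\phi(v,v')=(s+s')q(v),\qquad q(v')=\big((s+s')^2-Dss'\big)q(v).
\end{equation}
If $q(v)=0$, then $\phi(v,v')=\frac12\det(v,v')$ for $v\le v'\le Mv$. In both cases we get the inequality, with equality only for parallel directions. Cauchy-Schwarz gives the rest of part 1.

If $\xi^2>0$ and $\epsilon$ is rigid, then $|\lambda(\epsilon)|\le\sqrt{q(\epsilon)}+1$. Hence
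\[
\xi\cdot\epsilon\geq\phi(v,\partial\epsilon)\big(1-|\lambda|/\sqrt{q(v)}\big)-|\lambda|.
\]
So only finitely many $\epsilon$ modulo $M$ matter near $\xi$, which proves part 2.

An end $\delta$ has $\delta\cdot\xi=r\delta^2$ by the definition of a configuration. Two different non-rigid ends are isotropic and proportional by part 1, and then all members are ends.
\end{proof}

\begin{lem}\label{cone}
If the fibre is not $I_0^*$, there is an open cone $\mathcal O$ of real charges, meeting $\{\lambda=0\}$, in which every integral charge is carried by a top ray.
\end{lem}
\begin{proof}
Keep the nodes at the midpoints. Consider
\[
\xi=\sum a_i\epsilon_{2,i}-\sum b_i\epsilon_{3,i}-\sum c_i\epsilon_{4,i},
\]
where, up to scaling, all $a_i,b_i$ are close to $1$ and the $c_i$ are small and positive. By (\ref{rec}), the image of $M-1$ is spanned by the $E_{j+1}-E_j$. So this cone meets $\{\lambda=0\}$.

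The quiver at the corner of sides $2$ and $3$ is complete bipartite. Kac's fundamental region is given by $2a_i\le\sum b_l$ and $2b_i\le\sum a_l$. The first inequalities hold since $s_3\ge3$. The second hold if $s_2\geq3$, and can be arranged by reflections at sources if $s_2=2$. So $(a,b)$ is a non-isotropic Schur root \cite{Kac}, and a general representation is stable \cite[Theorem 6.1]{Sch}. We obtain a top ray $\eta=\sum a_i\epsilon_{2,i}-\sum b_i\epsilon_{3,i}$.

Since $s_2s_3>s_2+s_3$, the number $w=(s_3-1)\sum a_i-\sum b_i$ is positive, and $\eta$ meets the rays $-\epsilon_{4,i}$. With multiplicities $1$ and $c_i$, these form a configuration. As $c_i\le w$, there is a stable representation, and it gives a top ray of class $\xi$.
\end{proof}

Let $\xi=(v,\lambda)$ with $q(v)>0$, and let $t$ be an irrational direction with $q(t)>0$ and $t<v<Mt$. Write $v=st+s'Mt$ and define
\[
\xi^t=\big((s+s')Mt,\ \lambda\big).
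\]
By (\ref{qq}), $q(\xi^t)>q(\xi)$. By (\ref{S}), the difference $\phi((s+s')t,v')-\phi(v,v')$ equals $s\det(t,v')$ for $t\le v'\le v$, and $s'\det(v',Mt)$ for $v\le v'\le Mt$. Therefore
\begin{equation}\label{up}
\xi^t\cdot\epsilon>\xi\cdot\epsilon\quad\text{for every rigid }\epsilon .
\end{equation}
If $\xi$ is rational, we can write $\xi=\mu_1+\mu_2$ with rational $\mu_1<\mu_2<M\mu_1$ whose boundaries are arbitrarily close to $st$ and $s'Mt$. Then $\mu_2+M\mu_1$ is arbitrarily close to $\xi^t$. We say that $\xi$ is \emph{linked} to it.

\begin{prop}\label{key}
Let $\gamma$ satisfy the conditions of Theorem \ref{main}(3), with $q=q(\gamma)>0$ and $P_\gamma=0$. Suppose that
\begin{equation}\label{margin}
q(\gamma^t)\,q>|\lambda(\gamma)|^2(q+1).
\end{equation}
Then there are $\mu_1,\mu_2$ as above, as close as we wish, and a configuration strictly between them with sum $k\gamma$ for some $k\geq1$. It has at least two members and a rigid end. Every rigid end $\delta$ has $\delta\cdot\gamma<0$ and multiplicity at least $k$, and hence $q(\delta)\ge q$.
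\end{prop}
\begin{proof}
First, $\gamma^t$ is ample. Its square is positive by (\ref{margin}). If $q(\epsilon)<q$, use (\ref{up}) and the hypothesis on $\gamma$. If $q(\epsilon)\geq q$, then $|\lambda(\epsilon)|^2\le q(\epsilon)(1+1/q)$, and we use Lemma \ref{hodge}(1) and (\ref{margin}).

By (\ref{up}) the operation $\xi\mapsto\xi^{t'}$ preserves ampleness. Starting from $\gamma^t$, apply it alternately with two irrational directions in $\mathcal O\cap\{\lambda=0\}$, distinct modulo $M$ from each other and from $t$. Each round multiplies $v$ by a constant greater than one, modulo $M$, and fixes $\lambda$. After finitely many steps we are in an $M$-translate of $\mathcal O$.

By openness there are rational charges $\gamma=\xi_0,\xi_1,\dots,\xi_m$, each linked to the next, such that $\xi_1,\dots,\xi_m$ are ample and $\xi_m$ lies in that translate. Let $k$ clear all denominators. Then $k\xi_m$ is a top ray by Lemma \ref{cone}. If $k\xi_{j+1}$ is a top ray, then $k\xi_j$ is the sum of a configuration by Proposition \ref{exch}. For $j\geq1$ it is a top ray, by ampleness and Lemma \ref{hodge}(3). So $k\gamma$ is the sum of a configuration between $\mu_1$ and $\mu_2$.

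If $k\gamma$ were a big top ray, Proposition \ref{sat} would give $P_\gamma\neq0$. If it were a multiple of a rigid or isotropic ray $\delta$, then $\gamma^2\ge\ell(\gamma)-2$ would force $\gamma=\delta$. So there are at least two members and a rigid end. A rigid end $\delta$ has multiplicity $-k\,\delta\cdot\gamma$, and $\delta\cdot\gamma$ is an integer.
\end{proof}

\subsection{Type $IV^*$, $III^*$ and $II^*$ Singular Fibres}
We prove sufficiency in Theorem \ref{main}(3) for these types. Here $q$ is positive definite, and $M$ is a rotation by $\theta\le2\pi/3$ with $\cos^2(\theta/2)=1-D/4$. The form $Dq$ is the norm on the Eisenstein or Gaussian integers. Let $\gamma$ satisfy the two conditions.

Suppose first that $\gamma^2=-1$ and $Dq(\gamma)\leq3$. By (\ref{qv}), $\partial\gamma$ is one of the $\pm v_j$. The possible $\lambda(\gamma)$ are the vectors of norm $q(\gamma)+1$ in one coset of $R$. They form a single Weyl orbit, of size $27$ or $72$ for $E_6$, $56$ or $126$ for $E_7$, and $240$ or $2160$ for $E_8$. The orbit contains the weight of an initial ray, so $P_\gamma\ne0$ by Lemma \ref{weyl}.

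In the other cases take $t$ close to the direction at angle $\theta/2$ before $\partial\gamma$. Then $q(\gamma^t)$ is close to $4q/(4-D)$, so (\ref{margin}) follows from
\[
\frac{4q^2}{4-D}>(q-\gamma^2)(q+1).
\]
This is clear if $\gamma^2\geq1$. If $\gamma^2=0$, it holds because $\ell(\gamma)=2$ and so $q\geq4/D$. If $\gamma^2=-1$, then $\partial\gamma$ is primitive, so $q\geq7,\frac52,\frac73$ for $D=1,2,3$ respectively, and it holds again.

Suppose that $P_\gamma=0$, and let $\delta$ be a rigid end given by Proposition \ref{key}. Both $\partial\delta$ and $\partial\gamma-\partial\delta$ lie in the open cone spanned by $\partial\mu_1$ and $\partial\mu_2$, whose angle is less than $\theta$. They are lattice points. So, for a close enough approximation, $\partial\delta$ lies in the closed rhombus with diagonal $[0,\partial\gamma]$ and angle $\theta$ at $0$, and is not a vertex of it. Since $\theta\le2\pi/3$, this gives $q(\delta)<q$, a contradiction. \qed

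\begin{rmk}\label{counter}
The test against non-parallel charges cannot be dropped. Let $\epsilon$ be an initial ray with $Dq(\epsilon)=1$, and put
\[
\gamma=(2D+1)\epsilon+2M\epsilon-2D\lambda(\epsilon).
\]
This lies in $\Gamma$, because $D$ is the discriminant of $R$. We have $\ell(\gamma)=1$, $\lambda(\gamma)=3\lambda(\epsilon)$ and $q(\gamma)=10+9/D$. Hence $\gamma^2=1$ and $\gamma\cdot\epsilon=-1$, so $\Omega^{loc}(\gamma)=0$.

However, $\gamma\cdot\gamma'\ge0$ for every parallel $\gamma'$ with $\Omega^{loc}(\gamma')\neq0$. If $\gamma'^2\ge0$ this is Lemma \ref{hodge}. If $\gamma'$ is rigid, then $\gamma-\gamma'$ is a non-zero element of $R$, so $(\gamma-\gamma')^2\le-2$. Thus $\gamma$ passes the tests of \cite{DMN}.
\end{rmk}

\subsection{Type $I_n^*$ Singular Fibres}
We first treat the charges with $q=0$, which for $I_0^*$ are all the charges.

\begin{thm}\label{null}
If $q(\gamma)=0$, then
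\[
\Omega^{loc}_{I_n^*}(\gamma)=\begin{cases}1,&\ell(\gamma)=1\text{ and }|\lambda(\gamma)|^2=1,\\-2,&\ell(\gamma)=2\text{ and }\lambda(\gamma)=0,\\0,&\text{otherwise.}\end{cases}
\]
\end{thm}
\begin{proof}
The third case follows from $\gamma^2=-|\lambda(\gamma)|^2\geq\ell(\gamma)-2$ and (\ref{par}).

Consider the direction $v_0=v_1-v_2=-v_3$. It carries the rigid rays $\epsilon_{0,i}$, $-\epsilon_{3,i}$ and $\epsilon_{1,i}-\epsilon_{2,l}$. These have $2(n+4)$ different classes, by Corollary \ref{nec}. So they exhaust the vectors of norm one in their coset of $D_{n+4}$. The class with $\ell=2$ and $\lambda=0$ is $E_1-E_2$. In the planar diagram it is the sum of the four thimbles on the first two lines. Its moduli space is $\mathbb P^1$, so $P=y+y^{-1}$. For $n\ge1$ this is the only direction with $q=0$, modulo $M$.

For $n=0$ the same argument applies to every $v_j$. Now $M$ advances each direction by $\pi$, so (\ref{ex}) reads $W(\mu_1,\mu_2)=W(\mu_2,M\mu_1)$. Let $m_1,m_2$ be an oriented basis of $\Z^2$. Taking $\partial\mu_i=m_i$ gives $P_{(m_1+m_2,\lambda)}=P_{(m_2-m_1,\lambda)}$. Taking $\partial\mu_i=2m_i$, the left side is $[4]P_{\mu_1+\mu_2}$ plus terms determined by the charges with boundary $m_1+m_2$, and similarly on the right. So the same equality holds for the doubled boundaries. The Euclidean algorithm reduces every direction to some $v_j$.
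\end{proof}

It remains to prove sufficiency for $n\geq1$ and $q(\gamma)>0$. Choose coordinates $\partial\gamma=(a,h)$ in which $M(a,h)=(-a-nh,-h)$, so that $q=nh^2/4$. Modulo $M$ every charge has argument in $[0,\pi)$, and there
\[
\gamma\cdot\gamma'=\tfrac12|ah'-a'h|+\tfrac n4hh'-(\lambda,\lambda').
\]
If $\gamma^2,\gamma'^2\geq-1$ and $h,h'\geq1$, then $|\lambda||\lambda'|\le(1+\frac n4)hh'$. Hence
\begin{equation}\label{slope}
\gamma\cdot\gamma'\leq0\quad\Longrightarrow\quad|a/h-a'/h'|\leq2 .
\end{equation}

Let $\gamma$ satisfy the two conditions, with $h\geq1$, and suppose that $P_\gamma=0$. Take $t=(\tau,-1)$ with $\tau$ large and irrational. Then $q(\gamma^t)\to\infty$ as $\tau\to\infty$, so Proposition \ref{key} applies. Let $\delta$ be a rigid end. It has $q(\delta)\geq q(\gamma)$, so it is not horizontal.

By (\ref{slope}), the slope $a/h$ of every non-horizontal member, taken modulo $M$, is within $4$ of that of $\gamma$. A member with $h<0$ would have slope less than about $n-\tau$. So all members have $h\geq0$, and a horizontal member would be an end. Such a member cannot be rigid, by Proposition \ref{key}. Otherwise it has $\lambda=0$ and meets $\delta$ positively, which is also impossible.

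Thus all members have $h>0$. There are at least two of them, and $\delta$ has multiplicity at least $k$. So $h(\delta)<h(\gamma)$, contradicting $q(\delta)\geq q(\gamma)$. This completes the proofs of Theorems \ref{main} and \ref{main2}. \qed

\medskip
Finally we return to Question \ref{q}.

\begin{cor}
At a starred fibre, tropical discs of non-zero weight end along every rational direction.
\end{cor}
\begin{proof}
If $q(v)=0$, use Theorem \ref{null}. If $q(v)>0$, then $(kv,0)$ lies in $(M-1)\Gamma$ for all sufficiently divisible $k$. For large $k$ it satisfies the conditions of Theorem \ref{main}(3).
\end{proof}

\end{document}
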